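\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lvol}{\overline{\operatorname{vol}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
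\newcommand{\eps}{\varepsilon}

\title[Miyaoka--Yau inequality beyond log canonical singularities]
{The Miyaoka--Yau inequality for varieties with big canonical divisor beyond log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact normal variety of dimension $n\ge3$ with big canonical divisor and with quotient singularities in codimension two. We prove that
\[
\left(2(n+1)\widehat c_2(X)-n\widehat c_1(X)^2\right)\cdot\langle c_1(K_X)^{n-2}\rangle\ge0
\]
whenever the logarithmic volume of $X_{\reg}$ is at least $\frac{n}{n+1}\vol(K_X)$. The singularities need not be log canonical, rational or $\Q$-Gorenstein. Without the volume condition the inequality can fail, but it always holds up to an explicit error term. The main step is a sharp lower bound for the slopes of quotients of the cotangent sheaf.
\end{abstract}

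\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and main results}
Yau \cite{Yau77} showed that a projective $n$-fold with ample canonical divisor satisfies $(2(n+1)c_2-nc_1^2)\cdot K_X^{n-2}\ge0$, and Miyaoka \cite{Miy77} obtained the same inequality for all surfaces of general type. It was extended to singular minimal models in \cite{GKPT19,GT22,ZZZ25}. Iwai, Jinnouchi and Zhang \cite[Theorem 1.1 (1)]{IJZ25} then removed the nefness of $K_X$. For a projective klt variety with $K_X$ big, they proved
\begin{equation}\label{eq-MY}
\left(2(n+1)\widehat c_2(X)-n\widehat c_1(X)^2\right)\cdot\langle c_1(K_X)^{n-2}\rangle\ge0,
\end{equation}
where $\widehat c_i$ are the orbifold Chern classes and $\langle\,\cdot\,\rangle$ is the non-pluripolar product. The equality case is treated in \cite{ZZZ26}. Related inequalities for klt minimal models and klt Fano varieties appear in \cite{Mul26,HI26}.

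Much less is known when the singularities are worse than log canonical. Wahl \cite{Wah94} studied normal surfaces, and Langer \cite{Lan26} has extended Miyaoka's weaker bound on $c_2$ from \cite{Miy87} to normal varieties with nef canonical divisor. The obstacle to \eqref{eq-MY} is that $\Omega_X^{[1]}$ is no longer semistable. This also affects case (2) of \cite[Theorem 1.1]{IJZ25}, which concerns rational singularities; see Remark \ref{rem-rational}.

The left-hand side of \eqref{eq-MY} makes sense as soon as $X$ has quotient singularities in codimension two and the Weil divisor $K_X$ is big (Subsections \ref{subsec-KX} and \ref{subsec-orbifold}). We show that every further assumption on the singularities can be replaced by one numerical condition. For a log resolution $\pi\colon Y\to X$ with reduced exceptional divisor $E$, put
\[
\lvol(X):=\vol(K_Y+E).
\]
This is the logarithmic volume of $X_{\reg}$. It does not depend on $\pi$, and $\lvol(X)\le\vol(K_X)$.

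\begin{thm}\label{thm-main}
Let $X$ be a compact normal analytic variety of dimension $n\ge3$ with quotient singularities in codimension $2$. Assume that $K_X$ is big, not necessarily $\Q$-Cartier, and that
\[
\lvol(X)\ge\frac{n}{n+1}\vol(K_X).
\]
Then the Miyaoka--Yau inequality \eqref{eq-MY} holds.
\end{thm}

If $X$ is log canonical, then $\lvol(X)=\vol(K_X)$. Hence Theorem \ref{thm-main} contains \cite[Theorem 1.1 (1)]{IJZ25}. Suppose more generally that $X$ is log canonical outside a finite set, which is automatic for $n=3$. Then $\vol(K_X)-\lvol(X)$ is at most the sum of the local volumes
\[
\vol(X,x)=\limsup_{m\to\infty}\frac{n!}{m^n}\dim\bigl(\mO_X(mK_X)/\pi_*\mO_Y(m(K_Y+E))\bigr)_x
\]
(cf.\ \cite{Ful13}). So \eqref{eq-MY} holds, with no correction term, once $\vol(K_X)\ge(n+1)\sum_x\vol(X,x)$.

A lower bound on the logarithmic volume is needed in every dimension.

\begin{thm}\label{thm-counter}
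Let $n\ge3$ and $t<1-\left(\frac{n}{n+1}\right)^{n/2}$; for instance, $t=\frac13$. There is a normal projective $n$-fold $X$ such that
\begin{enumerate}[label=$(\arabic*)$]
\item $X$ has isolated singularities, $K_X$ is $\Q$-Cartier and ample, and a resolution of $X$ has ample canonical divisor;
\item $\lvol(X)>t\vol(K_X)$;
\item the inequality \eqref{eq-MY} fails.
\end{enumerate}
\end{thm}

Thus the best threshold in Theorem \ref{thm-main} lies between $1-(\frac n{n+1})^{n/2}$ and $\frac n{n+1}$. We do not determine it. We do show that $\frac n{n+1}$ is the exact threshold for the semistability of the Higgs sheaf $\Omega_X^{[1]}\oplus\mO_X$ (Example \ref{ex-slope}).

Our next result needs no volume condition. Define
\[
\tau(X):=\inf H\cdot\langle c_1(K_X)^{n-1}\rangle,
\qquad
\rho(X):=\frac{\lvol(X)-n\tau(X)}{\vol(K_X)}\le1.
\]
The infimum runs over all log resolutions $Y$ and all nef $\Q$-divisors $H$ on $Y$ such that $K_Y+E+H$ is pseudo-effective. If $K_Y+E$ is pseudo-effective, for example if $X$ is not uniruled, then $\rho(X)=\lvol(X)/\vol(K_X)$. We write $t_+=\max\{t,0\}$.

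\begin{thm}\label{thm-general}
Let $X$ be a compact normal analytic variety of dimension $n\ge3$ with quotient singularities in codimension $2$ and with $K_X$ big. Then
\begin{multline*}
\left(2(n+1)\widehat c_2(X)-n\widehat c_1(X)^2\right)\cdot\langle c_1(K_X)^{n-2}\rangle\\
\ge-\frac{n-1}{2}\Bigl(1-\frac{n+1}{n}\rho(X)\Bigr)_+^2\vol(K_X).
\end{multline*}
If $\widehat c_1(X)^2\cdot\langle c_1(K_X)^{n-2}\rangle>0$, for example if $K_X$ is $\Q$-Cartier and nef, then $\frac{n-1}2$ can be replaced by $\frac{n-2}3$. The latter constant is optimal for every $n$.
\end{thm}

Theorem \ref{thm-main} is the case $\rho(X)\ge\frac n{n+1}$. For nef $K_X$ and $\rho(X)=0$, one obtains Miyaoka's inequality $(3\widehat c_2-\widehat c_1^{\,2})\cdot K_X^{n-2}\ge0$. Theorem \ref{thm-general} therefore interpolates between the two classical inequalities.

\subsection{Strategy of the proof}
The following estimate takes the place of semistability. It makes no assumption on the singularities.

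\begin{thm}\label{thm-slope}
Let $X$ be a compact normal analytic variety of dimension $n\ge3$ with $K_X$ big. Every nonzero torsion-free quotient $\cQ$ of $\Omega_X^{[1]}$ satisfies
\[
\mu_{\langle c_1(K_X)^{n-1}\rangle}(\cQ)\ge\rho(X)\,\frac{\vol(K_X)}{n}.
\]
Equality occurs for every rational value of $\rho(X)$ in $(0,1)$.
\end{thm}

For $\rho(X)=1$ this says that $\Omega_X^{[1]}$ is semistable (cf.\ \cite{Eno88,Gue16,IJZ25}). For $\rho(X)\le0$ it is a form of the generic semipositivity theorem of Campana and P\u{a}un \cite{CP19}. The new range is $0<\rho(X)<1$.

As in the work of Enoki and Guenancia, we bound slopes by means of Ricci curvature. An approximate K\"ahler--Einstein volume form on $X_{\reg}$ has mass only $\lvol(X)$, which is too small for the class $c_1(K_X)$. We add the missing mass in the form of semipositively curved volume forms that concentrate along $E$, one component at a time, and then solve the Calabi--Yau equation. The comparison principle shows that the added mass does not change the solution away from $E$ in the limit. We obtain metrics with essentially nonpositive Ricci curvature that are almost K\"ahler--Einstein on a region of volume $\lvol(X)$. To pass from big classes to K\"ahler classes we use the special Fujita approximations of Trusiani \cite{Tru26}.

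Simpson's Higgs sheaf $\Omega_X^{[1]}\oplus\mO_X$ has slope $\vol(K_X)/(n+1)$, and its proper torsion-free Higgs quotients are quotients of $\Omega_X^{[1]}$. By Theorem \ref{thm-slope} it is semistable when $\rho(X)\ge\frac n{n+1}$. For smaller $\rho(X)$ the same theorem controls its Harder--Narasimhan filtration.

Section \ref{sec-pre} collects the facts we need on big classes. Theorem \ref{thm-slope} is proved in Section \ref{sec-slope}. Section \ref{sec-BG} turns slope bounds into Chern class inequalities. Section \ref{sec-MY} contains the proofs of Theorems \ref{thm-main}--\ref{thm-general} and the examples.

\section{Preliminary results}\label{sec-pre}

\subsection{Notation and conventions}\label{subsec-notation}
We set $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$. Thus $dd^c\log\nu\in c_1(K_Y)$ for a smooth volume form $\nu$ on a manifold $Y$. We will use the convexity inequality
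\begin{equation}\label{eq-convex}
dd^c\log\sum_ie^{u_i}\ge\frac{\sum_ie^{u_i}dd^cu_i}{\sum_ie^{u_i}}.
\end{equation}
The stable and augmented base loci are denoted by $\mathbf B$ and $\mathbf B_+$. For a sheaf of rank $r$ we put $\Delta=2rc_2-(r-1)c_1^2$.

Let $\cV$ be a vector bundle and $A$ a nef and big $\Q$-divisor on a projective $n$-fold. We write $\mu_A^{\min}(\cV)$ for the infimum of the $A^{n-1}$-slopes of the nonzero torsion-free quotients of $\cV$. It does not decrease if $\cV$ is replaced by a larger bundle of the same rank. For $A$ ample, it is multiplied by the degree under a generically finite pullback (use the Stein factorization and \cite[Lemma 3.2.2]{HL10}). Finally, for $G$ ample,
\begin{equation}\label{eq-perturb}
\mu^{\min}_{A+\delta G}(\cV)\ge\mu_A^{\min}(\cV)-O(\delta)\qquad(\delta\to0^+).
\end{equation}
Indeed, a twist of $\cV$ is globally generated, so the slopes of its quotients with respect to each class $A^iG^{n-1-i}$ are bounded below.

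\subsection{Non-pluripolar products and Fujita approximations}
Let $L$ be a big divisor on a projective $n$-fold $Y$. By \cite[Theorems A and C]{BFJ09}, every divisor $D$ satisfies
\begin{equation}\label{eq-derivative}
\frac{d}{dt}\Big|_{t=0}\vol(L+tD)=nD\cdot\langle L^{n-1}\rangle,
\end{equation}
and a prime divisor $D$ lies in $\mathbf B_+(L)$ if and only if $D\cdot\langle L^{n-1}\rangle=0$. Since $\vol^{1/n}$ is concave, an effective divisor $D$ satisfies $\vol(L+D)=\vol(L)$ if and only if $D\cdot\langle L^{n-1}\rangle=0$.

A \emph{Fujita approximation} of $L$ is a sequence of birational morphisms $f_k\colon Y_k\to Y$ of projective manifolds, with nef $\Q$-divisors $A_k$ on $Y_k$, such that $f_k^*L-A_k$ is $\Q$-linearly equivalent to an effective divisor and $A_k^n\to\vol(L)$.

\begin{lem}\label{lem-Fujita}
Every Fujita approximation satisfies $(f_k)_*(A_k^p)\to\langle L^p\rangle$ for all $p$.
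\end{lem}

\begin{proof}
This holds for some Fujita approximation $(A_k')$, by \cite[Theorem 3.5]{BDPP13} and \cite[Proposition 1.18]{BEGZ10}. Pass to common models. Every mixed product $A_k^i\cdot (A_k')^{n-i}$ is at most $\vol(L)$, and so tends to $\vol(L)$ by the Khovanskii--Teissier inequalities. The Diskant inequality \cite[Theorem F]{BFJ09} then gives numbers $t_k\to1$ such that $A_k-t_kA_k'$ and $A_k'-t_kA_k$ are pseudo-effective. Products of nef classes are monotone in each factor, so the two sequences of direct images have the same limit.
\end{proof}

The next statement was conjectured by C.~Li and proved by Trusiani \cite[Theorem B]{Tru26}. We need to know where the $f_k$ are isomorphisms, so we include a short proof. The idea of bounding discrepancies by a Jacobian is also the key point of \cite{Tru26}.

\begin{thm}[Trusiani]\label{thm-special}
There is a Fujita approximation of $L$ such that each $A_k$ is ample, each $f_k$ is an isomorphism over $Y\setminus\mathbf B(L)$, and $K_{Y_k/Y}\cdot A_k^{n-1}\to0$.
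\end{thm}

We call such an approximation \emph{special}.

\begin{proof}
Fix an ample divisor $G_0$. The Atiyah algebra $\mathcal A$ of the pair $(L,G_0)$ acts on all the bundles $mL+jG_0$ by first order differential operators. Take a very ample multiple $G$ of $G_0$ such that $\mathcal A\otimes\mO(G)$ is globally generated. For $m>0$, let $\mathfrak a_j$ be the base ideal of $|mL+jG|$. Then $\mathfrak a_{j+1}$ contains the local equations of all sections of $mL+jG$, together with their first derivatives.

Fix a rational $t>0$ and a sufficiently divisible $m$. Let $f\colon Y'\to Y$ be a log resolution of $\mathfrak a_0,\dots,\mathfrak a_{tm}$ that is an isomorphism over $Y\setminus\mathbf B(L)$. Write $f^*(mL+jG)=M_j+F_j$, with $M_j$ the free part and $F_j$ the fixed part. Then $F_j\ge F_{j+1}$.

Let $D$ be an $f$-exceptional prime divisor with $D\cdot M_j^{n-1}>0$. Then $e:=\operatorname{ord}_DF_j>0$. Take general sections $s_1,\dots,s_n$ of $mL+jG$, viewed locally as functions. They vanish to order $e$ along $D$, and $s_2/s_1,\dots,s_n/s_1$ are algebraically independent on $D$. Hence
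\[
ds_1\wedge\dots\wedge ds_n=s_1^{n-1}ds_1\wedge d(s_2/s_1)\wedge\dots\wedge d(s_n/s_1)
\]
vanishes to order exactly $ne-1$ along $D$. Computing in coordinates on $Y$, we see that this order is at least $\operatorname{ord}_D(nF_{j+1}+K_{Y'/Y})$. Therefore
\[
K_{Y'/Y}\cdot M_j^{n-1}\le n(F_j-F_{j+1})\cdot M_j^{n-1}.
\]
Since $M_{j+1}=(M_j+f^*G)+(F_j-F_{j+1})$, we get
\[
M_{j+1}^n\ge M_{j+1}\cdot(M_j+f^*G)^{n-1}\ge M_j^n+nf^*G\cdot M_0^{n-1}+\tfrac1nK_{Y'/Y}\cdot M_j^{n-1}.
\]
Sum over $0\le j<tm$ and use $M_{tm}^n\le m^n\vol(L+tG)$. As $m$ runs through the factorials, $M_0/m$ is a Fujita approximation \cite[Section 11.4]{Laz04}. Thus
\begin{multline*}
\limsup_m\ \min_j\ \tfrac1nK_{Y'/Y}\cdot(M_j/m)^{n-1}\\
\le\frac{\vol(L+tG)-\vol(L)}{t}-nG\cdot\langle L^{n-1}\rangle.
\end{multline*}
By \eqref{eq-derivative}, the right-hand side tends to $0$ with $t$. Fix $a$ such that $|aL-G|\neq\emptyset$. For a minimizing $j$, the divisors $M_j/(m(1+at))$ form a Fujita approximation when $t\to0$ and $m\to\infty$ fast enough, because $M_j^n\ge M_0^n$. By Kodaira's lemma, an arbitrarily small perturbation makes them ample.
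\end{proof}

\subsection{Monge--Amp\`ere equations in big classes}
Let $\theta$ be a smooth form in a big class $\alpha$ on $Y$. Every closed positive current $T\in\alpha$ has $\int\langle T^n\rangle\le\vol(\alpha)$. We use three further facts.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} (\cite[Theorems A and B]{BEGZ10}) Let $\nu$ be a measure of mass $\vol(\alpha)$ with density in $L^p$ for some $p>1$. There is a unique closed positive current $T(\alpha,\nu)\in\alpha$ with $\langle T(\alpha,\nu)^n\rangle=\nu$. It has minimal singularities.
\item\label{M2} (\cite[Corollary 2.3]{BEGZ10}) Let $\varphi,\psi$ be $\theta$-psh, with $\varphi$ of minimal singularities. Then
\[
\int_{\{\varphi<\psi\}}\langle(\theta+dd^c\psi)^n\rangle\le\int_{\{\varphi<\psi\}}\langle(\theta+dd^c\varphi)^n\rangle.
\]
\item\label{M3} (\cite[Lemma 2.8]{DDL21}) Let $T_j\to T$ be closed positive currents in $\alpha$. If $\langle T_j^n\rangle\ge g_j\,dV$ with $0\le g_j\to g$ in $L^1$, then $\langle T^n\rangle\ge g\,dV$.
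\end{enumerate}

\subsection{Non-pluripolar products of the canonical divisor}\label{subsec-KX}
Let $X$ be a compact normal analytic variety. We say that $K_X$ is \emph{big} if
\[
\vol(K_X):=\limsup_{m\to\infty}\frac{n!}{m^n}h^0(X,\omega_X^{[m]})>0.
\]
Let $\pi\colon Y\to X$ be a resolution whose reduced exceptional divisor $E$ has simple normal crossings. Cover $X$ by finitely many connected open sets, on each of which $\omega_X^\vee$ has a nonzero section $\sigma$. For a section $s$ of $\omega_X^{[m]}$, the function $s\sigma^m$ is holomorphic. Hence there is an integer $c\ge2$, independent of $m$ and $s$, such that $s$ has poles of order at most $cm$ along $E$. Put
\[
L:=K_Y+cE.
\]
Then $\vol(L+tE)=\vol(K_X)$ for all $t\ge0$.

Assume that $K_X$ is big. Then $X$ is Moishezon, and by a \emph{log resolution} we always mean one as above with $Y$ projective. By \eqref{eq-derivative},
\begin{equation}\label{eq-null}
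E\cdot\langle L^{n-1}\rangle=0,\qquad K_Y\cdot\langle L^{n-1}\rangle=\vol(K_X).
\end{equation}
We define $\langle c_1(K_X)^p\rangle$ on $Y$ to be $\langle L^p\rangle$. By Lemma \ref{lem-Fujita}, two big divisors with the same volume and effective difference have the same non-pluripolar products. Therefore the definition is independent of $c$ and compatible with direct images between log resolutions. If $K_X$ is $\Q$-Cartier, it gives $\langle(\pi^*K_X)^p\rangle$, as in \cite{IJZ25}.

The slope of a torsion-free sheaf on $X$ is the $\langle L^{n-1}\rangle$-slope of any sheaf on $Y$ that agrees with it off the exceptional locus. This is well defined by \eqref{eq-null}.

For a fixed log resolution, put
\[
m_Y:=\frac1n\vol(K_Y+E)-\inf_HH\cdot\langle L^{n-1}\rangle,
\]
where $H$ runs over the nef $\Q$-divisors on $Y$ with $K_Y+E+H$ pseudo-effective. This number does not decrease on higher models, and
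\begin{equation}\label{eq-sup}
\sup_Ym_Y=\rho(X)\frac{\vol(K_X)}n.
\end{equation}

\section{Slopes of the cotangent sheaf}\label{sec-slope}

In this section $X$ has big canonical divisor, and $Y$, $E$, $L=K_Y+cE$ are as in Subsection \ref{subsec-KX}. We fix a special Fujita approximation $(f_k\colon Y_k\to Y,A_k)$ of $L$.

\subsection{A slope estimate from a volume form}

\begin{defn}
Let $\Gamma$ be a $\Q$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1)$. A \emph{$\Gamma$-form} is a nonempty finite sum of measures
\[
\Bigl(\sum_a|s_a|^2\Bigr)^{1/m},\qquad 0\ne s_a\in H^0\bigl(Y,m(K_Y+\Gamma)\bigr),
\]
where the $s_a$ are regarded as meromorphic $m$-canonical forms. A point is \emph{regular} for this form if it lies outside $\Supp\Gamma$ and none of these measures vanishes there.
\end{defn}

Since $(Y,\Gamma)$ is klt, a $\Gamma$-form has $L^p$ density, for some $p>1$, on every smooth model of $Y$. By \eqref{eq-convex}, it satisfies $dd^c\log\nu\ge0$ at its regular points.

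\begin{prop}\label{prop-estimate}
Let $\nu$ be a $\Gamma$-form of mass $\vol(L)$. Let $\chi\colon Y\to[0,1]$ be a smooth function whose support consists of regular points outside $\mathbf B(L)$. Let $\Theta$ be a K\"ahler form near $\Supp\chi$ such that
\[
\Theta<dd^c\log\nu\quad\text{and}\quad\Theta^n<\nu\qquad\text{on }\Supp\chi.
\]
Put $a=\int\chi\,\Theta^n$ and $b=\int\chi\,T(L,\nu)\wedge\Theta^{n-1}$. Then $b\ge a$, and
\[
\liminf_{k\to\infty}\mu^{\min}_{A_k}(\Omega^1_{Y_k})\ge\frac{a-\sqrt{2na(b-a)}}{n}-\Gamma\cdot\langle L^{n-1}\rangle.
\]
\end{prop}

\begin{proof}
In the first three steps we fix a large $k$ and work on $Y_k$.

\emph{Step 1: smoothing the volume form.}
After raising the inner sums to suitable powers, we can write $\nu=\sum_i(\sum_a|s_{ia}|^2)^{1/m}$ with a single $m$. Choose smooth metrics on $m(K_{Y_k}+f_k^*\Gamma)$ and on $mf_k^*\Gamma$, with curvature forms $\theta_1$ and $\theta_2$. Put $x_i=\sum_a\|s_{ia}\|^2$, and let $y$ be the squared norm of the canonical section of $mf_k^*\Gamma$. Then $\nu=\sum_i(x_i/y)^{1/m}dV$, where $dV$ is smooth and $m\,dd^c\log dV=\theta_1-\theta_2$. For $\delta>0$ set
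\begin{gather*}
\nu_\delta=\sum_i\Bigl(\frac{x_i+\delta}{y+\delta}\Bigr)^{1/m}dV,\qquad
\beta_\delta=\frac{\theta_2+dd^c\log(y+\delta)}{m},\\
\gamma_\delta=\frac{\theta_1}m+dd^c\log\sum_i(x_i+\delta)^{1/m}.
\end{gather*}
Then $dd^c\log\nu_\delta=\gamma_\delta-\beta_\delta$ and $\beta_\delta\in c_1(f_k^*\Gamma)$. Since $\frac{x_i+\delta}{y+\delta}\le\max\{\frac{x_i}y,1\}$, we have $\nu_\delta\to\nu$ in $L^p$ for some $p>1$. Fix a K\"ahler form $\omega_0$. By \eqref{eq-convex},
\begin{equation}\label{eq-almost}
\beta_\delta,\ \gamma_\delta\ge-e_\delta\,\omega_0,
\qquad
e_\delta=C\Bigl(\frac{\delta}{y+\delta}+\sum_i\frac{\delta}{x_i+\delta}\Bigr),
\end{equation}
with $C$ independent of $\delta$. On $\Supp\chi$ we have $\nu_\delta\to\nu$ and $\gamma_\delta\to dd^c\log\nu$ uniformly.

\emph{Step 2: the K\"ahler metric.}
By \cite{Yau78}, there are K\"ahler forms $\omega_\delta\in c_1(A_k)$ with $\omega_\delta^n=c_\delta\nu_\delta$. Here $c_\delta\to A_k^n/\vol(L)$. By \cite{Kol98}, their normalized potentials are bounded uniformly in $\delta$. For the quasi-psh function $\psi=\log(y\prod_ix_i)$, the Chern--Levine--Nirenberg inequality then bounds $\int|\psi|\,\omega_0\wedge\omega_\delta^{n-1}$ uniformly. The functions $e_\delta$ are uniformly bounded, and they tend to $0$ uniformly on each set $\{\psi\ge-t\}$. It follows that
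\[
\int e_\delta\,\omega_0\wedge\omega_\delta^{n-1}\longrightarrow0\qquad(\delta\to0).
\]
Choose $\delta=\delta_k$ so small that this integral is at most $1/k$, and that the forms $\omega_k:=\omega_{\delta_k}$ satisfy $(f_k)_*\omega_k^n\to\nu$ in $L^1$ as $k\to\infty$. For large $k$ we can also arrange that
\begin{equation}\label{eq-on-support}
\gamma_\delta\ge\Theta\quad\text{and}\quad\omega_k^n\ge\Theta^n\qquad\text{on }\Supp\chi.
\end{equation}

\emph{Step 3: slopes.}
The mean curvature of $(\Omega^1_{Y_k},\omega_k)$ is the endomorphism associated with
\[
dd^c\log\omega_k^n=(\gamma_\delta+e_\delta\omega_0)-(\beta_\delta+e_\delta\omega_0).
\]
By the Gauss--Codazzi inequality \cite[Chapter V, Section 8]{Kob87}, $n\mu^{\min}_{A_k}(\Omega^1_{Y_k})$ is at least the integral of its smallest eigenvalue against $\omega_k^n$. Both brackets are semipositive by \eqref{eq-almost}. We bound the eigenvalues of the second by its trace. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\omega_k$ with respect to $\Theta$ on $\Supp\chi$. Then \eqref{eq-on-support} gives
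\begin{equation}\label{eq-slope-k}
\mu^{\min}_{A_k}(\Omega^1_{Y_k})\ge\frac1n\int\frac{\chi}{\lambda_1}\Theta^n-f_k^*\Gamma\cdot A_k^{n-1}-\frac1k.
\end{equation}
Since $\prod_i\lambda_i\ge1$, we have $\lambda_1\ge1$ and
\[
\tr_\Theta\omega_k-n\ge\sum_i(\lambda_i-1-\log\lambda_i)\ge\lambda_1-1-\log\lambda_1\ge\frac12\Bigl(1-\frac1{\lambda_1}\Bigr)^2.
\]
Put $b_k=\int\chi\,\omega_k\wedge\Theta^{n-1}$. Then $b_k\ge a$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq-CS}
\int\frac{\chi}{\lambda_1}\Theta^n\ge a-\sqrt{2na(b_k-a)}.
\end{equation}

\emph{Step 4: the limit.}
Write $f_k^*L\sim_\Q A_k+F_k$ with $F_k\ge0$, and put $T_k=(f_k)_*(\omega_k+[F_k])\in c_1(L)$. Then $\langle T_k^n\rangle=(f_k)_*\omega_k^n$. By \ref{M3}, every cluster point $T$ of $(T_k)$ has $\langle T^n\rangle\ge\nu$. Equality holds because $\nu$ has mass $\vol(L)$. So $T_k\to T(L,\nu)$ by \ref{M1}, and $\limsup b_k\le b$. The assertion follows from \eqref{eq-slope-k}, \eqref{eq-CS} and Lemma \ref{lem-Fujita}.
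\end{proof}

\subsection{Volume forms concentrating along the exceptional divisor}
In this subsection we assume that $P:=K_Y+E$ is big, and we put $v=\vol(P)$. A measure is called \emph{admissible} if it is a $(1-\delta)E$-form for some rational $\delta>0$. Sums of admissible measures are admissible. We first construct one that is almost K\"ahler--Einstein.

\begin{lem}\label{lem-initial}
For every $\eps>0$ there are an admissible measure $\nu_0$ of mass $v$ and a dense Zariski open set $U$ of regular points such that $\Theta_0:=dd^c\log\nu_0$ is K\"ahler on $U$ and $\int_U|\Theta_0^n-\nu_0|<\eps^2$.
\end{lem}

\begin{proof}
By Fujita's theorem, there are $\delta>0$, a modification $f\colon Y'\to Y$ and a decomposition $f^*(P-\delta E)=A+F$, with $A$ ample, $F\ge0$ and $A^n$ arbitrarily close to $v$. For divisible $m$, sections of $mA$ give sections of $m(K_Y+(1-\delta)E)$. A smooth metric $h$ on $A$, with curvature $\omega_h$, defines a finite measure
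\[
\nu_h=|s|^{2/m}\big/\|s\|_h^{2/m}.
\]
It is independent of $m$ and of $0\ne s\in H^0(Y',mA)$. We have $\nu_{he^{-u}}=e^u\nu_h$, and $dd^c\log\nu_h=\omega_h$ on a dense Zariski open set.

Fix $h$ with $\omega_h>0$, and let $\nu'$ be a smooth positive volume form on $Y'$ that is $L^1$-close to $\nu_h$. By the Aubin--Yau theorem we can solve $(\omega_h+dd^cu)^n=e^u\nu'$. The sup-normalized $\omega_h$-psh functions form a compact set in $L^1$. So there is $C$, independent of $\nu'$, such that $\{u\ge\sup u-C\}$ carries at least half of the mass of $\nu_h$. Since $\int e^u\nu'=A^n$, the number $\sup u$ stays bounded above as $\nu'\to\nu_h$. Hence, after replacing $h$ by $he^{-u}$, we may assume that $\int|\omega_h^n-\nu_h|$ is as small as we like.

By \cite{Tia90}, $h$ is a $C^2$-limit of Fubini--Study metrics, and for these $\nu_h$ is admissible. It remains to multiply by a constant close to $1$ to make the mass equal to $v$.
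\end{proof}

Let $D$ be a component of $E$ with $D\not\subset\mathbf B_+(P)$. Then $P$ is $\Q$-linearly equivalent to the sum of an ample divisor and an effective divisor not containing $D$. So, for some $m$, there are nonzero sections $s,s'\in H^0(Y,mP)$ with the following properties: $s$ vanishes along $E-D$ but not along $D$, and $s'$ vanishes along all of $E$. We fix them. The measures $|s^{j-1}s'|^{2/(mj)}$, $j\ge1$, are admissible.

\begin{lem}\label{lem-escape}
Let $\alpha$ be a big divisor with $D\not\subset\mathbf B_+(\alpha)$, let $\nu$ be an admissible measure of mass $\vol(\alpha)$, and let $z>0$. Choose $c_j>0$ so that
\[
\eta_j:=c_j|s^{j-1}s'|^{2/(mj)}
\]
has mass $\vol(\alpha+zD)-\vol(\alpha)$. Then $\eta_j\to0$ locally uniformly on $Y\setminus E$, and
\[
T(\alpha+zD,\nu+\eta_j)\longrightarrow T(\alpha,\nu)+z[D].
\]
\end{lem}

\begin{proof}
By \eqref{eq-derivative}, $\vol(\alpha+tD)>\vol(\alpha)$ for all $t>0$. Integrating near a general point of $D$, we find that the mass of $|s^{j-1}s'|^{2/(mj)}$ is at least a constant times $j$. Hence $c_j=O(1/j)$, which proves the first assertion.

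In a polydisc with coordinates $(\zeta,w)$ adapted to $E$, with $D=\{\zeta=0\}$, the density of $\eta_j$ is at most
\begin{equation}\label{eq-density}
\frac Cj\,|\zeta|^{\frac2{mj}-2}\,G(w),\qquad G(w)=\prod_l|w_l|^{\frac2m-2}\in L^1.
\end{equation}
The same bound without the factor in $\zeta$ shows that the $\eta_j$-mass outside any neighborhood of $D$ tends to $0$.

Write $T(\alpha+zD,\nu+\eta_j)=\theta+dd^c\varphi_j$ with $\sup\varphi_j=0$. It suffices to identify the limit $T=\theta+dd^c\varphi$ of a convergent subsequence. By \ref{M3}, $\langle T^n\rangle\ge\nu$. Let $z_0$ be the generic Lelong number of $T$ along $D$.

If $z_0\ge z$, then $T-z[D]$ is a closed positive current in $c_1(\alpha)$ whose non-pluripolar product dominates $\nu$. It equals $T(\alpha,\nu)$ by \ref{M1}, and we are done. So suppose that $z_0<z$, and choose $z_0<z_1<z_2<z$. Let $\ell=\log\|s_D\|^2$ for a smooth metric on $\mO(D)$, with curvature $\theta_D$.

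\begin{claim}\label{claim}
For every constant $M$, we have $\eta_j(\{\varphi_j<z_2\ell+M\})\to0$ along a subsequence.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
Cover $D$ by finitely many polydiscs as above, and work in one of them. After adding a local potential of $\theta$ and changing $M$, we may assume that $\varphi_j$ and $\varphi$ are psh and that $\ell=\log|\zeta|^2$. Pass to a subsequence such that, for almost every $w$, the slices $\varphi_j(\cdot,w)$ converge in $L^1$ to $\varphi(\cdot,w)$. For almost every $w$, the Riesz measure of $\varphi(\cdot,w)$ has mass $z_0$ at the origin.

Fix such a $w$. There is a small $R>0$ such that, for large $j$, the Riesz measure $\sigma_j$ of $\varphi_j(\cdot,w)$ has mass less than $z_1$ on $\{|x|\le2R\}$. The harmonic parts in the Riesz decompositions are bounded in $L^1$. Hence, for $|\zeta|<R$,
\[
\varphi_j(\zeta,w)\ge\int_{|x|\le2R}\log|\zeta-x|^2\,d\sigma_j(x)-C\ge z_1\log|\zeta|^2-h_j(\zeta)-C,
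\]
where $C$ is independent of $j$ and
\[
h_j(\zeta)=\int_{|x|\le2R}\bigl(-\log|1-x/\zeta|^2\bigr)_+\,d\sigma_j(x).
\]
The mean of $h_j$ over the circle $|\zeta|=r$ is bounded independently of $j$ and $r$. On the set $\{\varphi_j<z_2\ell+M\}$ we have $h_j>(z_2-z_1)|\log r^2|-C-M$. By Chebyshev's inequality, the proportion of the circle lying in this set tends to $0$ as $r\to0$, uniformly for large $j$.

The measures $j^{-1}|\zeta|^{2/(mj)-2}$ on the disc are radial, have bounded mass, and concentrate at $0$. So the measure of the $w$-slice of our set tends to $0$. The claim follows from \eqref{eq-density} by dominated convergence in $w$.
\end{proof}

Let $V\le0$ be a $(\theta-z_2\theta_D)$-psh function with minimal singularities, and put $u=V+z_2\ell$. Then $u$ is $\theta$-psh, and $\langle(\theta+dd^cu)^n\rangle$ has mass $\vol(\alpha+(z-z_2)D)$. We have
\[
\{u>-M\}\subset\{\varphi_j<u+M\}\subset\{\varphi_j<z_2\ell+M\}.
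\]
Hence \ref{M2} gives
\[
\int_{\{u>-M\}}\langle(\theta+dd^cu)^n\rangle\le\vol(\alpha)+\eta_j(\{\varphi_j<z_2\ell+M\}).
\]
Apply Claim \ref{claim} and then let $M\to\infty$. We obtain $\vol(\alpha+(z-z_2)D)\le\vol(\alpha)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-slope}}
We prove a version that is uniform along the approximation.

\begin{thm}\label{thm-uniform}
We have $\displaystyle\liminf_{k\to\infty}\mu^{\min}_{A_k}(f_k^*\Omega_Y^1)\ge m_Y$.
\end{thm}

\begin{proof}
By Cramer's rule, $\Omega^1_{Y_k}(-K_{Y_k/Y})\subset f_k^*\Omega^1_Y$. Since the approximation is special, it suffices to prove the bound for $\Omega^1_{Y_k}$.

\emph{Case 1: $K_Y+E$ is not big.}
Let $H$ be nef with $K_Y+E+H$ pseudo-effective. After adding an arbitrarily small ample divisor to $H$, we may assume that $H$ is ample and that $K_Y+E+H$ is big. Take $m$ large and divisible, and a general $H'\in|mH|$. For $\Gamma=(1-\frac1m)E+\frac1mH'$, the divisor $K_Y+\Gamma$ is big, so a $\Gamma$-form exists. Proposition \ref{prop-estimate} with $\chi=0$, together with \eqref{eq-null}, gives the lower bound $-H\cdot\langle L^{n-1}\rangle$.

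\emph{Case 2: $P=K_Y+E$ is big.}
Here $m_Y=v/n$. Let $D_1,\dots,D_l$ be the components of $E$ not contained in $\mathbf B_+(P)$, and let $E'$ be the sum of the others. Put
\[
L_0=P+(c-1)E',\qquad L_i=L_{i-1}+(c-1)D_i.
\]
Then $L_l=L$ and $\vol(L_0)=v$. Moreover $D_i\not\subset\mathbf B_+(L_{i-1})$, because $L_{i-1}-P$ is effective and does not contain $D_i$.

Fix a small $\eps>0$, and take $\nu_0$, $\Theta_0$ and $U$ from Lemma \ref{lem-initial}. Remove from $U$ the set $\mathbf B(L)$ and the zeros of the sections $s,s'$ attached to the $D_i$. Put $\Theta=(1-\eps)\Theta_0$. Where $\Theta^n\ge\nu_0$, we have $\eps\Theta_0^n\le\Theta_0^n-\nu_0$, so this set has $\Theta_0^n$-measure at most $\eps$. Hence there is a smooth $\chi\colon Y\to[0,1]$, supported in $U\cap\{\Theta^n<\nu_0\}$, with
\[
a=\int\chi\,\Theta^n\ge(1-\eps)^n(v-3\eps).
\]

The form $\Theta_0$ is the restriction to $U$ of the closed positive current
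\[
S=dd^c\log\nu_0+[E]+(c-1)[E']\in c_1(L_0).
\]
The current $T_0=T(L_0,\nu_0)$ has minimal singularities, so its potentials are locally bounded on $U$. By monotonicity of non-pluripolar masses \cite[Theorem 1.16]{BEGZ10},
\[
\int\chi\,T_0\wedge\Theta^{n-1}\le\int\langle T_0\wedge S^{n-1}\rangle\le\vol(L_0)=v.
\]

Now apply Lemma \ref{lem-escape} for $i=1,\dots,l$ in turn, with $(\alpha,D,z)=(L_{i-1},D_i,c-1)$. At each step put $\nu_i=\nu_{i-1}+\eta_j$, with $j$ large. Since $\Supp\chi$ does not meet $E$, we obtain an admissible measure $\nu=\nu_l$ of mass $\vol(L)$ such that
\[
b=\int\chi\,T(L,\nu)\wedge\Theta^{n-1}\le v+\eps,
\qquad
\frac{\nu_0}{\nu}>1-\eps\ \text{ on }\Supp\chi.
\]
On $\Supp\chi$ we have $\nu>\Theta^n$, and \eqref{eq-convex} gives $dd^c\log\nu\ge\frac{\nu_0}{\nu}\Theta_0>\Theta$. Thus Proposition \ref{prop-estimate} applies with some $\Gamma\le E$. The term $\Gamma\cdot\langle L^{n-1}\rangle$ vanishes by \eqref{eq-null}. As $\eps\to0$, both $a$ and $b$ tend to $v$, and we get the lower bound $v/n$.
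\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-slope}]
The quotient $\cQ$ determines a torsion-free quotient $\cQ_Y$ of $\Omega^1_Y$. The sheaf $f_k^*\cQ_Y$ modulo torsion is a quotient of $f_k^*\Omega^1_Y$, and its determinant is contained in $f_k^*\det\cQ_Y$. By Lemma \ref{lem-Fujita} and Theorem \ref{thm-uniform}, the slope of $\cQ$ is at least $m_Y$. Now use \eqref{eq-sup}. Sharpness is shown in Example \ref{ex-slope}.
\end{proof}

\section{Orbifold Chern classes and Bogomolov--Gieseker inequality}\label{sec-BG}

\subsection{Intersection numbers}\label{subsec-orbifold}
Assume that $K_X$ is big and that $X$ has quotient singularities in codimension $2$. We recall the construction of \cite[Subsection 4.2]{IJZ25}, which rests on the orbifold modifications of Ou and Koll\'ar--Ou.

One takes a modification of $X$ with only quotient singularities, and pulls $\Omega_X^{[1]}$ back to the charts of its standard orbifold structure. We take reflexive hulls at this point; the proofs are the same if one only divides by torsion. A functorial resolution of the charts then makes the sheaf locally free modulo torsion. The result is a modification $Z\to X$, an orbifold structure $\{(U_i,G_i)\}$ on $Z$, and an orbi-bundle $\cH_\orb=\{\cH_i\}$. For a log resolution $\pi\colon Y\to X$ that factors through a morphism $r\colon Y\to Z$, we set
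\[
\widehat c_2(X)\cdot\langle c_1(K_X)^{n-2}\rangle:=r^*c_2^\orb(\cH_\orb)\cdot\langle L^{n-2}\rangle,
\]
and likewise for $\widehat c_1(X)^2$. This formula does not require $K_X$ to be $\Q$-Cartier. Our arguments apply to every choice of $Z$.

The next lemma moves the computation to a manifold. It also supplies the Higgs field, for which rational singularities were assumed in \cite{IJZ25}.

\begin{lem}\label{lem-cover}
After replacing $Y$ by a higher log resolution, there are a finite surjective morphism $g\colon W\to Y$ from a projective manifold and a locally free subsheaf $\cH\subset\Omega_W^1$ of rank $n$ such that
\begin{enumerate}[label=$(\arabic*)$]
\item $c_p(\cH)=g^*r^*c_p^\orb(\cH_\orb)$ for all $p$;
\item $\cH=g^*\Omega^1_Y$ over the complement of an analytic subset of $X$ of codimension at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Park's theorem \cite[Theorem 1.1]{Par23} implies the following: if a normal variety has rational singularities outside a subset of codimension at least $3$, then its reflexive $1$-forms extend holomorphically to any resolution. This applies to $X$, because quotient singularities are rational and Moishezon spaces are \'etale locally algebraic. Hence $\cH_i\subset\Omega^1_{U_i}$ for every chart.

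We may assume that the preimage in $Y$ of the branch loci of the charts lies in a simple normal crossing divisor $\Sigma$. Let $e$ be a common multiple of the orders $|G_i|$. By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04}, there is a smooth finite cover $g\colon W\to Y$ on which the pullback of each component of $\Sigma$ is divisible by $e$.

Locally, $g$ factors through the cover obtained by taking $e$-th roots of the equations of these components. That cover kills the monodromy of $U_i\to U_i/G_i$. So $r\circ g$ lifts locally to $U_i$ away from $g^{-1}(\Sigma)$. The lift extends by the Riemann extension theorem, and it is unique up to $G_i$. The pullbacks of the $\cH_i$ therefore glue to a locally free subsheaf $\cH\subset\Omega^1_W$. Pulling back Chern forms gives (1). Property (2) holds over the smooth locus of $X$, away from the centers of the modifications.
\end{proof}

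\subsection{An inequality for unstable Higgs bundles}
The following computation adapts the arguments of Miyaoka \cite{Miy87} and Langer \cite{Lan04} to Simpson's Higgs bundle.

\begin{prop}\label{prop-BG}
Let $W$ be a projective manifold of dimension $n\ge3$, let $A$ be an ample $\Q$-divisor, and let $\cH\subset\Omega^1_W$ be a locally free subsheaf of rank $n$. Assume that $d:=c_1(\cH)\cdot A^{n-1}>0$. Then
\[
\bigl(2(n+1)c_2(\cH)-nc_1(\cH)^2\bigr)\cdot A^{n-2}\ge-\frac{n-1}2\cdot\frac{\bigl(d-(n+1)\mu_A^{\min}(\cH)\bigr)_+^2}{A^n}.
\]
If $c_1(\cH)^2\cdot A^{n-2}\ge0$, then $\frac{n-1}2$ can be replaced by $\frac{n-2}3$.
\end{prop}

\begin{proof}
Give $\cE=\cH\oplus\mO_W$ the Higgs field $(a,b)\mapsto(0,1)\otimes a$. The left-hand side is $\Delta(\cE)\cdot A^{n-2}$. Semistable torsion-free Higgs sheaves satisfy $\Delta\cdot A^{n-2}\ge0$ by \cite{Sim88,Lan15}. So we may assume that $\cE$ is not semistable.

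Let $\cE_1,\dots,\cE_l$ be the graded pieces of its Harder--Narasimhan filtration as a Higgs sheaf, with ranks $r_i$. Put
\[
\xi_i=\frac{c_1(\cE_i)}{r_i}-\frac{c_1(\cH)}{n+1},\qquad u_i=\xi_i\cdot A^{n-1}.
\]
Then $u_1>\dots>u_l$ and $\sum r_i\xi_i=0$. Every nonzero saturated Higgs subsheaf of $\cE$ contains $\mO_W$. Since $\cE_1$ has positive slope, it follows that $r_1\ge2$. It also follows that $\cE_l$ is a quotient of $\cH$. Thus
\[
u_l\ge-e,\qquad\text{where}\quad e:=\frac d{n+1}-\mu^{\min}_A(\cH),
\]
and in particular $e>0$. From $\sum r_i(u_1-u_i)(u_i+e)\ge0$ and $\sum r_iu_i=0$ we get
\begin{equation}\label{eq-variance}
\sum r_iu_i^2\le(n+1)eu_1,\qquad u_1\le\frac{n+1-r_1}{r_1}\,e.
\end{equation}

By the Hodge index theorem, $\|\xi\|^2=(\xi\cdot A^{n-1})^2-A^n(\xi^2\cdot A^{n-2})$ is a positive semidefinite quadratic form. We have
\[
\frac{\Delta(\cE)}{n+1}=\sum\frac{\Delta(\cE_i)}{r_i}-\sum r_i\xi_i^2.
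\]
The $\cE_i$ are semistable, so \eqref{eq-variance} gives
\begin{equation}\label{eq-HN}
\frac{A^n\,(\Delta(\cE)\cdot A^{n-2})}{(n+1)^2}\ge-eu_1+\frac1{n+1}\sum r_i\|\xi_i\|^2.
\end{equation}
By \eqref{eq-variance} again, the right-hand side is at least $-\frac{n-1}2e^2$. If $r_1\ge3$, it is at least $-\frac{n-2}3e^2$.

It remains to treat the case $r_1=2$ and $c_1(\cH)^2\cdot A^{n-2}\ge0$. Then $\cE_1=\cG\oplus\mO_W$ for an invertible sheaf $\cG\subset\Omega^1_W$. Suppose that $\xi_1^2\cdot A^{n-2}>0$. On a general complete intersection surface $S$, the class $\frac12c_1(\cG)=\xi_1+\frac1{n+1}c_1(\cH)$ then lies in the open positive cone. So $\cG|_S$ is a big invertible subsheaf of $\Omega^1_S$, which contradicts Bogomolov's lemma (see \cite{Miy77}). Hence $\|\xi_1\|\ge u_1$. Since $\sum_{i\ge2}r_i\xi_i=-2\xi_1$, we obtain
\[
\sum r_i\|\xi_i\|^2\ge\Bigl(2+\frac4{n-1}\Bigr)u_1^2=\frac{2(n+1)}{n-1}u_1^2.
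\]
The right-hand side of \eqref{eq-HN} is therefore at least
\[
-eu_1+\frac{2u_1^2}{n-1}\ge-\frac{n-1}8e^2\ge-\frac{n-2}3e^2.\qedhere
\]
\end{proof}

\section{Miyaoka--Yau inequality}\label{sec-MY}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-general}}
It suffices to prove Theorem \ref{thm-general}. The optimality of the constant is shown in Example \ref{ex-join}.

\begin{proof}
Take $Y$, $g\colon W\to Y$ and $\cH$ as in Lemma \ref{lem-cover}. We can choose $Y$ to dominate any given log resolution. Put $N=\deg g$ and $V=\vol(K_X)$. Let $(f_k\colon Y_k\to Y,A_k)$ be a special Fujita approximation of $L$. Choose modifications $p_k\colon W_k\to W$ with $W_k$ smooth and projective, together with morphisms $g_k\colon W_k\to Y_k$ lifting $g$. Then $A_k':=g_k^*A_k$ is a Fujita approximation of $g^*L$. By Lemma \ref{lem-Fujita}, $g_*\langle(g^*L)^p\rangle=N\langle L^p\rangle$.

Call a divisor on $W$ \emph{negligible} if its image in $X$ has codimension at least $2$. As $g$ is finite, such a divisor is supported on $g^{-1}(E)$. By \eqref{eq-null}, it has degree zero against $\langle(g^*L)^{n-1}\rangle$.

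By Lemma \ref{lem-cover} (2), $c_1(\cH)-g^*K_Y$ is the class of a negligible divisor. Also $g^*\Omega^1_Y(-F)\subset\cH$ for some effective negligible $F$. Put $\cH_k=p_k^*\cH\subset\Omega^1_{W_k}$. Then
\[
(A_k')^n\to NV,\qquad c_1(\cH_k)\cdot(A_k')^{n-1}\to NV,
\]
and
\[
\mu^{\min}_{A_k'}(\cH_k)\ge N\mu^{\min}_{A_k}(f_k^*\Omega^1_Y)-p_k^*F\cdot(A_k')^{n-1}.
\]
By Theorem \ref{thm-uniform}, the lower limit of the right-hand side is at least $Nm_Y$. By Lemmas \ref{lem-Fujita} and \ref{lem-cover} (1),
\[
c_2(\cH_k)\cdot(A_k')^{n-2}\to N\,\widehat c_2(X)\cdot\langle c_1(K_X)^{n-2}\rangle,
\]
and the same holds for $c_1^2$.

By \eqref{eq-perturb}, all these limits persist if we add to each $A_k'$ a sufficiently small ample $\Q$-divisor. Apply Proposition \ref{prop-BG} on $W_k$, let $k\to\infty$, and divide by $N$. This gives
\[
\left(2(n+1)\widehat c_2(X)-n\widehat c_1(X)^2\right)\cdot\langle c_1(K_X)^{n-2}\rangle\ge-\frac{n-1}2\cdot\frac{(V-(n+1)m_Y)_+^2}{V}.
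\]
If $\widehat c_1(X)^2\cdot\langle c_1(K_X)^{n-2}\rangle>0$, the second part of Proposition \ref{prop-BG} applies for large $k$, and the constant becomes $\frac{n-2}3$. We conclude by \eqref{eq-sup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}
For a manifold $B$ of dimension $q\ge2$ with $K_B$ ample, put
\[
\kappa(B)=\frac{(c_1(B)^2-2c_2(B))\cdot K_B^{q-2}}{K_B^q}.
\]
Ball quotients have $\kappa(B)=\frac1{q+1}$. We need manifolds with almost this value whose canonical divisor is a large multiple of a free divisor. The construction is inspired by Stover and Toledo \cite{ST22}, who showed that on suitable ball quotients the canonical class lies in the span of cup products of $1$-forms. We also need positivity on the Albanese variety.

\begin{lem}\label{lem-base}
Let $q\ge2$ and $k\ge1$ be integers, and let $\eps>0$. There are a projective manifold $B$ of dimension $q$ and an ample, base point free divisor $H$ on $B$ such that $K_B\sim_\Q kH$ and $|\kappa(B)-\frac1{q+1}|<\eps$.
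\end{lem}

\begin{proof}
By a theorem of Kazhdan (see \cite[Chapter VIII]{BW00}), there is a smooth compact arithmetic ball quotient $B_0$ of dimension $q$ with $b_1(B_0)>0$. Let $\omega\in c_1(K_{B_0})$ be the invariant K\"ahler form. Let $\mathcal C$ be the set of forms on $B_0$ that become, on some finite \'etale cover, the pullback of a translation invariant rational K\"ahler form under a morphism to an abelian variety. This set contains a nonzero form. It is closed under positive rational linear combinations.

An element of the commensurator of $\pi_1(B_0)$ gives two \'etale covers $p_1,p_2\colon B'\to B_0$, and a Hecke operator $\frac1{\deg p_1}(p_1)_*p_2^*$. This operator preserves $\mathcal C$ and the functional $\theta\mapsto\int\theta\wedge\omega^{q-1}$, and it does not increase $L^2$-norms. Consider the $L^2$-closure of
\[
\Bigl\{\theta\in\mathbb R_{>0}\,\mathcal C\ \Big|\ \int\theta\wedge\omega^{q-1}=\int\omega^q\Bigr\}.
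\]
It is convex, so it has a unique element $\theta_\infty$ of least norm. This element is fixed by every Hecke operator. Equality in the Cauchy--Schwarz inequality then gives $p_1^*\theta_\infty=p_2^*\theta_\infty$. So the lift of $\theta_\infty$ to the ball is invariant under the commensurator, which is dense in $\mathrm{PU}(q,1)$. Hence $\theta_\infty=\omega$.

Thus $c_1(K_{B_0})$ lies in the closure of the cone spanned by the classes of $\mathcal C$. Let $R$ be a rational class in the relative interior of this cone. For every rational $t>0$, both $tR$ and $K_{B_0}+tR$ are classes of elements of $\mathcal C$. On some finite \'etale cover $B_1$, both are therefore pullbacks of nef classes under the Albanese map $a$. Add the same small ample class to both, and adjust by $\operatorname{Pic}^0\otimes\Q$. We obtain ample $\Q$-divisors $\Lambda,\Lambda'$ on $\operatorname{Alb}(B_1)$ with
\[
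K_{B_1}+a^*\Lambda'\sim_\Q a^*\Lambda.
\]
We can also arrange that $\delta K_{B_1}-a^*\Lambda'$ is ample, for any prescribed $\delta>0$.

After pullback by multiplication with a sufficiently divisible integer, $\Lambda'$ and $\Lambda/k$ become $\Q$-linearly equivalent to very ample divisors. So on a finite \'etale cover $B_2$ of $B_1$, we have $K_{B_2}+R'\sim_\Q kH$, where $R'\not\equiv0$ and $H$ are base point free and $\delta K_{B_2}-R'$ is ample. Let $B\to B_2$ be the double cover branched along a general member of $|2R'|$. Then $K_B\sim_\Q kH$ is ample, and
\[
c_1(B)^2-2c_2(B)=\frac{K_{B_2}^2}{q+1}-3R'^2.
\]
Hence $\kappa(B)\to\frac1{q+1}$ as $\delta\to0$.
\end{proof}

In the remaining examples, $K_X$ is $\Q$-Cartier and ample, and $X$ is smooth in codimension $2$. The Chern numbers of $X$ are then those of the given resolution against $(\pi^*K_X)^{n-2}$. We use the identity
\[
2(n+1)c_2-nc_1^2=c_1^2-(n+1)(c_1^2-2c_2),
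\]
and we omit pullbacks from the notation.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Take $(B,H)$ from Lemma \ref{lem-base} with $q=n-1$, and let $l\ge3$. On $\PP(\mO_B^{\oplus(l+1)}\oplus\mO_B(H))$, the tautological divisor $\xi$ is base point free. It is positive on every curve not contained in the divisor $B\times\PP^l\in|\xi-H|$.

Let $Y$ be the intersection of $l$ general members of $|2\xi|$. It is a connected $n$-dimensional manifold, and
\[
K_Y\sim_\Q(k+1)H+(l-2)\xi
\]
is ample. The divisor $E=Y\cap(B\times\PP^l)$ consists of $2^l$ disjoint copies of $B$. The Stein factorization $\pi\colon Y\to X$ of the morphism given by $\xi$ contracts them to points and is an isomorphism elsewhere. We have
\[
\pi^*K_X=K_Y+(k+1)E\sim_\Q(k+l-1)\xi,\qquad K_Y+E\sim_\Q kH+(l-1)\xi.
\]
So (1) holds. Put $x=k/(k+l-1)$. Since $\xi\cdot H=\xi^2$ and $H^n=0$ on $Y$, we get
\[
\frac{\lvol(X)}{\vol(K_X)}=1-x^n.
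\]
The Euler sequence and the normal bundle sequence give
\[
(c_1^2-2c_2)(Y)=(c_1^2-2c_2)(B)+(l+1)\xi^2+(\xi-H)^2-4l\xi^2.
\]
Therefore
\[
\frac{(2(n+1)c_2(X)-nc_1(X)^2)\cdot K_X^{n-2}}{K_X^n}=1-(n+1)\frac{\kappa(B)k^2+1-3l}{(k+l-1)^2}.
\]
Let $k,l\to\infty$, with $\kappa(B)\to\frac1n$ and $x\to x_0$. The right-hand side tends to $1-\frac{n+1}nx_0^2$. This is negative when $x_0>\sqrt{n/(n+1)}$. For $x_0$ close to this bound, we have $1-x_0^n>t$. This proves (2) and (3).
\end{proof}

\subsection{Sharpness}

\begin{ex}[The constant in Theorem \ref{thm-general}]\label{ex-join}
Take a surface $(B,H)$ from Lemma \ref{lem-base}, with $k>n-2$. Let $Y=\PP(\mO_B^{\oplus(n-2)}\oplus\mO_B(H))$, with tautological divisor $\xi$. Let $\pi\colon Y\to X$ be the contraction of $E=B\times\PP^{n-3}$ onto $\PP^{n-3}$. Then
\[
\pi^*K_X\sim_\Q(k-n+2)\xi,\qquad K_Y+E+(n-2)\xi\sim_\Q kH.
\]
Hence $-\frac{n(n-2)}{k-n+2}\le\rho(X)\le0$. Since $\xi^{n-2}\cdot E=0$, we find as above that
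\[
\frac{(2(n+1)c_2(X)-nc_1(X)^2)\cdot K_X^{n-2}}{K_X^n}=1-(n+1)\frac{\kappa(B)k^2+n-2}{(k-n+2)^2}.
\]
Let $k\to\infty$ and $\kappa(B)\to\frac13$. Then $\rho(X)\to0$, and this ratio tends to $-\frac{n-2}3$. So the constant $\frac{n-2}3$ cannot be lowered.

For $n=3$ the bound is attained. Take instead a ball quotient surface with $K_B=3H$. Then the ratio is $-3$, and $\rho(X)\ge-\frac32$. Since $-\frac13(1+\frac43\cdot\frac32)^2=-3$, equality holds in Theorem \ref{thm-general} with the constant $\frac{n-2}{3}$.
\end{ex}

\begin{ex}[Equality in Theorem \ref{thm-slope}]\label{ex-slope}
Let $B$ be a projective manifold of dimension $n-1$, with a smooth very ample divisor $H$ such that $K_B\sim_\Q kH$ and $k>0$. Hypersurfaces in $\PP^n$ realize every rational $k>0$. Let $C$ be a curve of genus $2$, and let $p\in C$.

Let $Y$ be the blow-up of $B\times C$ along $H\times\{p\}$, and let $E$ be the strict transform of $B\times\{p\}$. The divisor $\xi=H+E$ is nef and trivial on $E$. For $j\gg0$, the divisor $\xi+jp$ is base point free. It defines a contraction $\pi\colon Y\to X$ of $E$ to a point. We have
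\[
K_Y+E=K_B+K_C+p,\qquad\pi^*K_X\sim_\Q k\xi+K_C+p,
\]
and $K_X$ is ample. Since $\xi^n=\xi^{n-1}\cdot p=(H^{n-1})_B$, we get
\[
\vol(K_X)=(k+3n)K_B^{n-1},\qquad\lvol(X)=3nK_B^{n-1},\qquad\rho(X)=\frac{3n}{k+3n}.
\]
The morphism $Y\to B$ has reduced fibers. So $\Omega^1_{Y/B}$ defines a rank one quotient $\cQ$ of $\Omega_X^{[1]}$, with determinant $K_C+p-E$ on $Y$. Its slope is
\[
(K_C+p)\cdot(\pi^*K_X)^{n-1}=3K_B^{n-1}=\rho(X)\frac{\vol(K_X)}n.
\]
Thus equality holds in Theorem \ref{thm-slope}, and $\rho(X)$ takes every rational value in $(0,1)$. If $\rho(X)<\frac n{n+1}$, then $\cQ$ destabilizes the Higgs sheaf $\Omega_X^{[1]}\oplus\mO_X$.
\end{ex}

\begin{rem}\label{rem-rational}
In Example \ref{ex-slope}, let $B$ be a fake projective plane and let $H\in|5K_B|$. Then $H^i(B,jH)=0$ for all $i>0$ and $j\ge0$. So the threefold $X$ has an isolated rational singularity, and its resolution is of general type. It satisfies hypothesis (2) of \cite[Theorem 1.1]{IJZ25}. However, $\Omega_X^{[1]}$ is not semistable, contrary to the first step of the proof given there for that case.

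We have not used that case. Under its hypotheses $\rho(X)>0$ and Theorem \ref{thm-general} applies, but we do not know whether \eqref{eq-MY} always holds when $\rho(X)<\frac n{n+1}$. The singularities constructed for Theorem \ref{thm-counter} are not rational.
\end{rem}

\end{document}
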